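# Almost perfect 1-factorisations of every order and the acyclic chromatic index of $K_{n,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the acyclic chromatic index of $K_{n,n}$ is exactly $n+2$ for every odd $n\ge3$, and at most $n+3$ for every even $n$. The same construction gives, for every odd order, a Latin square in which any two rows form at most four cycles; for even orders the bound is eight. Thus the perfect 1-factorisation conjecture for complete bipartite graphs holds up to a bounded error, simultaneously for all pairs of factors. We also improve the upper bound on the acyclic chromatic index of $K_n$ to $n+(1+o(1))\sqrt n$.

## 1. Introduction

A 1-factorisation of a graph is *perfect* if the union of any two factors is a Hamilton cycle. Kotzig [12] conjectured that every complete graph of even order at least four has one. Wanless [17] conjectured that $K_{N,N}$ has one for every odd $N$. Reading factors as rows, the second conjecture asks for a Latin square of order $N$ in which the permutation taking any row to any other row is a single cycle.

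This problem is a principal motivation for the quadratic quasigroups whose isotopisms and shortest row cycles are studied by Allsop [1]; see also [2]. Those quasigroups exist only at prime power orders. Our aim is to control row cycles at every order.

The same obstacle appears in edge colouring. A proper edge colouring is *acyclic* if it has no two-coloured cycle. The *acyclic chromatic index* $a'(G)$ is the least number of colours in such a colouring of $G$. Fiamčík [10], and later Alon, Sudakov and Zaks [3], conjectured that
$$a'(G)\le\Delta(G)+2$$
for every graph $G$. Deleting a vertex from a perfect 1-factorisation leaves an acyclic colouring, and this has been the source of the best bounds for complete and complete bipartite graphs.

### Previous results

Here $p$ denotes an odd prime.

* Apart from sporadic orders, perfect 1-factorisations of $K_{N,N}$ are known only for $N\in\{p,\,2p-1,\,p^2\}$ [4, 8, 12, 13].
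* Cheng and Sgueglia [9] proved that $K_n$, for even $n$, has a 1-factorisation in which $(1-o(1))n$ of the factors pairwise form Hamilton cycles. Their theorem gives no control over pairs involving the other factors.
* Basavaraju, Chandran and Kummini [7, Theorem 3] proved that
$$a'(K_{n,n})\ge n+2\qquad\text{for odd }n\ge3. \tag{1}$$
Apart from sporadic orders, equality was known only when $n$ or $n+2$ has the form $p$, $2p-1$ or $p^2$ [6, 7, 15, 16]. These orders have density zero.
* For general $n$, the best bounds I know on $a'(K_n)$ and $a'(K_{n,n})$ come from passing to a nearby prime, as in [3]. The theorem of Baker, Harman and Pintz [5] gives $n+O(n^{0.525})$. The standard prime gap bound under the Riemann hypothesis gives only $n+O(\sqrt n\log n)$.

### New results

**Theorem 1.** *For every odd $n\ge3$,*
$$a'(K_{n,n})=n+2.$$
*For every even $n\ge 2$, we have $n+1\le a'(K_{n,n})\le n+3$.*

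In particular, the acyclic edge colouring conjecture holds for every complete bipartite graph of odd maximum degree. It holds to within one colour for every complete bipartite graph.

Regard the factors of a 1-factorisation as colours. The factorisation is perfect exactly when some single vertex lies on every two-coloured cycle. We show that a bounded number of vertices suffices at every order.

**Theorem 2.** *For every odd $N$, the graph $K_{N,N}$ has a 1-factorisation and a set of at most four vertices that meets every two-coloured cycle. For even $N$, the same holds with eight vertices.*

*Consequently, for every $N$ there is a Latin square of order $N$ in which every row permutation has at most four cycles if $N$ is odd, and at most eight if $N$ is even.*

I know of no earlier bound on this number of cycles that is independent of $N$.

A separate construction passes the prime gap barrier for complete graphs.

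**Theorem 3.** $a'(K_n)\le n+\sqrt n+O(n^{0.45})$.

We do not prove the conjectures of Kotzig or Wanless themselves. For even $n$, the upper bound in Theorem 1 is one more than the conjectured $n+2$.

## 2. The colouring

All intervals below are intervals of integers. Fix $\delta\in\{1,2\}$ and an integer $M\ge\delta$, and put
$$N=2M+\delta,\qquad n=2M-\delta .$$
The main case is $\delta=1$; the case $\delta=2$ is needed only for even $N$ in Theorem 2. Write $\langle z\rangle$ for the residue of $z$ modulo $M$ in $[0,M-1]$.

One side of $K_{n,n}$ is $Y=[0,n-1]$. The other side consists of the $n$ vertices
$$u_x\quad(x\in[0,M-1]),\qquad v_i\quad(i\in[M+\delta,\,2M-1]).$$
Colour the edges with elements of $\mathbb Z_N$ by
$$c(u_xy)=y-\langle 2y-x\rangle,\qquad c(v_iy)=y-i. \tag{2}$$
Call the subtracted number, $\langle 2y-x\rangle$ or $i$, the *offset* of the edge. For example, $M=4$ and $\delta=1$ give the following colouring of $K_{7,7}$ with nine colours.
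$$
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\\hline
u_0&0&8&2&1&4&3&6\\
u_1&6&0&8&2&1&4&3\\
u_2&7&1&0&3&2&5&4\\
u_3&8&7&1&0&3&2&5\\
v_5&4&5&6&7&8&0&1\\
v_6&3&4&5&6&7&8&0\\
v_7&2&3&4&5&6&7&8
\end{array}
$$

**Lemma 4.** *The colouring (2) is proper, and every colour appears at least $n-2\delta$ times.*

*Proof.* At a vertex $y\in Y$, the offsets run exactly once through
$$[0,M-1]\cup[M+\delta,2M-1].$$
So the colours at $y$ are distinct. A colour $b$ is absent at $y$ exactly when $y-b$ is one of the other $2\delta$ residues modulo $N$. Hence $b$ is absent at no more than $2\delta$ vertices of $Y$.

The colours at each $v_i$ are clearly distinct.

Suppose that $c(u_xy)=c(u_xy')$, and let $r,r'$ be the offsets of these edges. The integer
$$D=(y-r)-(y'-r')$$
is divisible by $N$, and $|D|\le n+M-2<2N$. Interchanging the edges if necessary, we have $D\in\{0,N\}$. Since $r-r'\equiv2(y-y')\pmod M$, we also have $D\equiv y'-y\pmod M$.

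If $D=0$, then $y\equiv y'\pmod M$. This gives $r=r'$ and then $y=y'$.

If $D=N$, then $y-y'\equiv-\delta\pmod M$. But
$$M-\delta<N+r-r'=y-y'<2M-\delta,$$
which is impossible. ∎

## 3. There is no two-coloured cycle

**Proposition 5.** *The colouring (2) is acyclic.*

The idea is as follows. Along a path with colours $b$ and $b+d$, passing through a vertex $v_i$ moves us forward by $d$. Passing through a vertex $u_x$ moves us back by $d$ modulo $M$, up to a small correction. Each run of backward steps therefore almost retraces the preceding run of forward steps. The net displacement is $\pm\delta$, whatever the divisors of $N$, $M$ and $d$ may be. The path drifts until it reaches a vertex at which one of the two colours is absent.

*Proof.* Suppose that $C$ is a two-coloured cycle. Name its colours $b$ and $b+d$, with $1\le d\le N/2$.

**Positions and steps.** The *position* of $y\in Y$ is the integer $t\in[0,N-1]$ with $t\equiv y-b\pmod N$. Let $\omega$ be the position of $y=0$. Put $\chi(t)=1$ if $t<\omega$, and $\chi(t)=0$ otherwise. The vertex at position $t$ is then
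$$y=t-\omega+N\chi(t). \tag{3}$$
Since $y\le N-2\delta-1$, it follows that
$$\text{no vertex of }Y\text{ has position in }[\omega-2\delta,\,\omega-1]. \tag{4}$$
Define $s(t)=t+2\delta\chi(t)$.

Orient $C$ so that it leaves each vertex of $Y$ along colour $b$. A *step* is a two-edge segment from one vertex of $Y$ to the next. It is a *$U$-step* if its middle vertex is some $u_x$, and a *$V$-step* otherwise.

Consider a step from $y$, at position $t$, to $y'$, at position $t'$. Its first edge has offset $t$. Its second edge has offset congruent to $t'-d$ modulo $N$.

For a $V$-step the two offsets are equal, so
$$t\in[M+\delta,2M-1],\qquad t'\equiv t+d\pmod N. \tag{V}$$

For a $U$-step both offsets lie in $[0,M-1]$. Since $d+M\le N$, the second offset equals $t'-d$. Thus $2y-t\equiv x\equiv2y'-(t'-d)\pmod M$. Substituting (3) and $N\equiv\delta\pmod M$ gives
$$t\in[0,M-1],\qquad t'\in[d,d+M-1],\qquad s(t')\equiv s(t)-d\pmod M. \tag{U}$$

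**Both kinds of step occur.** Say that a $V$-step *wraps* if $t+d\ge N$. If it does not wrap, it ends at $t+d>M$, so the next step is another $V$-step. If it wraps, it ends at
$$t+d-N\le d-\delta-1<\min(d,M), \tag{5}$$
so the next step is a $U$-step. Positions cannot increase all the way round a cycle, so $C$ contains a $U$-step.

Suppose that all steps of $C$ are $U$-steps. Then all its positions lie in $[d,M-1]$. By (4), any two positions satisfy $|s(t)-s(t')|\le|t-t'|$. So, if $\sigma$ is the least value of $s$ on $C$, all values of $s$ on $C$ lie in
$$[\sigma,\ \sigma+M-d-1].$$
No integer in this interval is congruent to $\sigma-d$ modulo $M$. This contradicts (U).

**Laps.** We can therefore divide $C$ into *laps*, each consisting of a maximal run of $V$-steps followed by a maximal run of $U$-steps. Write the starting position of a lap as $M+a$, and call $a$ its *parameter*. This position begins a $V$-step and ends a $U$-step, so
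$$\delta\le a<\min(d,M). \tag{6}$$
In particular, $d>\delta$. Every position of $C$ reached by a $U$-step lies in $[d,M-1]\cup[M+\delta,2M-1]$. Hence
$$\langle t\rangle\in[\delta,M-1]\quad\text{whenever }t\text{ is reached by a }U\text{-step of }C. \tag{7}$$

Fix a lap with parameter $a$, consisting of $k\ge1$ $V$-steps and then $m\ge1$ $U$-steps. Put $a_j=a+jd$ for $j\in\mathbb Z$. Only the last $V$-step wraps. So the $V$-steps start at $M+a_0,\dots,M+a_{k-1}$, and the last one ends at
$$t_0=a_k-M-\delta.$$
By (V), and since $t_0\ge0$,
$$\delta\le a_j\le M-1\quad(0\le j<k),\qquad a_k\ge M+\delta. \tag{8}$$

Let the $U$-steps end at $t_1,\dots,t_m$. Then $t_m=M+a^*$, where $a^*$ is the parameter of the next lap. For $1\le i\le m$, iterating (U) gives $s(t_i)\equiv s(t_0)-id\pmod M$. Also $t_0<d\le t_i$, by (5) and (U). Therefore
$$t_i\equiv a_{k-i}+\varepsilon_i\pmod M,\qquad
\varepsilon_i=\begin{cases}+\delta&\text{if }t_0<\omega\le t_i,\\-\delta&\text{otherwise.}\end{cases} \tag{9}$$

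**The two runs have the same length.** Let $1\le i\le\min(k,m)$. By (8), the integer $a_{k-i}+\varepsilon_i$ lies in $[0,M+\delta-1]$. By (7), it differs from $\langle t_i\rangle$ by less than $M$. So (9) is an equality:
$$\langle t_i\rangle=a_{k-i}+\varepsilon_i. \tag{10}$$

If $m<k$, then (10) with $i=m$ gives $a^*\ge a+d-\delta\ge d$, contrary to (6).

Suppose instead that $m>k$. Then $t_k$ both ends and begins a $U$-step, so $d\le t_k<M$. By (10), $t_k=a+\varepsilon_k$. Since $a<d$, this forces $\varepsilon_k=+\delta$, and so
$$t_0<\omega\le t_k=a+\delta<d+\delta.$$
Now $t_{k+1}\ge d>\omega-\delta$, so (4) gives $t_{k+1}\ge\omega$. Hence $\varepsilon_{k+1}=+\delta$, and (9) gives
$$t_{k+1}\equiv a-d+\delta=t_k-d\pmod M.$$
But $0\le t_k-d<\delta$, contrary to (7).

Thus $m=k$. Taking $i=k$ in (10), we obtain
$$a^*=\begin{cases}a+\delta&\text{if }t_0<\omega\le M+a^*,\\ a-\delta&\text{otherwise.}\end{cases} \tag{11}$$

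**An increase cannot be followed by a decrease.** Choose a lap $L'$ of $C$ with the largest parameter, and write that parameter as $a+\delta$. By (11), the laps immediately before and after $L'$ both have parameter $a$. Use $k$, $a_j$ and $t_0$ for the lap before $L'$. Applying (11) to that lap gives
$$t_0<\omega\le M+a+\delta. \tag{12}$$

Let $L'$ have $k'$ $V$-steps. Applying (8) to both laps gives
$$a_{k'}+\delta\ge M+\delta>a_{k-1}+\delta,
\qquad
a_{k'-1}+\delta\le M-1<a_k+\delta.$$
These inequalities give $k'\ge k$ and $k'\le k$, respectively. So $k'=k$, and the $V$-steps of $L'$ end at $t_0+\delta$. The lap $L'$ itself ends at $M+a$.

By (4), two positions that differ by $\delta$ are either both less than $\omega$ or both at least $\omega$. Thus (12) implies
$$t_0+\delta<\omega\le M+a.$$
By (11) applied to $L'$, the next lap has parameter $a+2\delta$. This contradicts the choice of $L'$. ∎

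## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* For odd $n\ge3$, take $\delta=1$ and $M=(n+1)/2$. Lemma 4 and Proposition 5 give $a'(K_{n,n})\le n+2$, and (1) gives equality.

For even $n$, restricting a colouring gives
$$a'(K_{n,n})\le a'(K_{n+1,n+1})=n+3.$$
In a proper colouring of $K_{n,n}$ with $n\ge2$ colours, every colour class is a perfect matching, so the union of any two contains a cycle. Hence $a'(K_{n,n})\ge n+1$. ∎

For Theorem 2 we use Ryser's theorem [14]. It states that an $n\times n$ array on $N\ge n$ symbols, with no symbol repeated in a row or column, extends to a Latin square of order $N$ if and only if every symbol occurs at least $2n-N$ times.

*Proof of Theorem 2.* If $N\in\{1,2,4\}$, take any 1-factorisation and the whole vertex set. Otherwise write $N=2M+\delta$ with $\delta\in\{1,2\}$ and $M\ge\delta$, and put $n=N-2\delta$.

By Lemma 4, every colour in (2) occurs at least $n-2\delta=2n-N$ times. Ryser's theorem extends the colouring to a proper $N$-edge-colouring of $K_{N,N}$, that is, to a 1-factorisation. By Proposition 5, every two-coloured cycle contains one of the $4\delta$ added vertices.

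The cycles in the union of two factors are vertex-disjoint, so there are at most $4\delta$ of them. Each factor is a bijection between the two sides, and these bijections form the rows of a Latin square. The cycles of the permutation between two rows correspond exactly to the cycles in the union of the two factors. ∎

## 5. Complete graphs

We replace primes by products of two primes. The double count in the next proof is a weighted version of the summation argument of Cheng and Sgueglia [9].

**Proposition 6.** *If $m\le p$ are odd primes, then $a'(K_{mp-m})\le mp$.*

*Proof.* Define $w:\mathbb Z_m\to\mathbb F_p$ by $w(0)=1-m$ and $w(x)=1$ for $x\ne0$. Then $\sum_xw(x)=0$. Every sum $w(x)+w(x')$ equals $2$, $2-m$ or $2(1-m)$, and so is nonzero in $\mathbb F_p$.

Take the vertex set $\mathbb Z_m\times(\mathbb F_p\setminus\{0\})$. Give the edge joining $(x,y)$ and $(x',y')$ the unique colour $(a,b)\in[0,m-1]\times\mathbb F_p$ such that
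$$x+x'\equiv a\pmod m,\qquad
y+y'=b\bigl(w(x)+w(x')\bigr)+a\,\mathbf 1_{x=x'}\quad\text{in }\mathbb F_p. \tag{13}$$
One endpoint and the colour determine the other endpoint, so the colouring is proper.

Suppose that $(x_j,y_j)$, $j\in\mathbb Z_{2\ell}$, is a two-coloured cycle. Let the edge from vertex $j$ to vertex $j+1$ have colour $(a,b)$ for even $j$, and colour $(a',b')$ for odd $j$.

*Case 1: $a=a'$.* Then $b\ne b'$, and the $x_j$ alternate between $x_0$ and $x_1$, which may be equal. For even $j$, (13) gives
$$y_{j+2}-y_j=(b'-b)\bigl(w(x_0)+w(x_1)\bigr).$$
This is a nonzero constant. So the $y_j$ take every value in $\mathbb F_p$, including the excluded value $0$, a contradiction.

*Case 2: $a\ne a'$.* The sequences $(x_{2j})$ and $(x_{2j+1})$ are arithmetic progressions in $\mathbb Z_m$ with nonzero differences. Thus $\ell=hm$ for some integer $h\ge1$, and each sequence takes every value exactly $h$ times. Consequently $\sum_jw(x_j)=0$. Since $m$ is odd, exactly $h$ edges of each colour have endpoints with equal first coordinates.

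Sum the second equation of (13) over the edges of each colour in the cycle. This gives
$$ha=\sum_jy_j=ha'\quad\text{in }\mathbb F_p.$$
Since $0<|a-a'|<p$, we have $p\mid h$. The cycle therefore has at least $2mp$ vertices, which is impossible. ∎

*Proof of Theorem 3.* Iwaniec and Laborde [11] proved that, for all sufficiently large $X$, the interval from $X$ to $X+X^{0.45}$ contains an integer $q$ with at most two prime factors, counted with multiplicity. Take $X=n+\sqrt n+1$. Then
$$q\le n+\sqrt n+O(n^{0.45}),\qquad q-\sqrt q\ge X-\sqrt X\ge n.$$
It suffices to show that $a'(K_n)\le q$.

* If $q$ is prime, then $K_{q+1}$ has a perfect 1-factorisation [12]. Deleting a vertex gives $a'(K_q)\le q$.
* If $q$ is twice a prime, then $K_q$ has a perfect 1-factorisation [4]. Deleting a vertex gives $a'(K_{q-1})\le q-1$.
* Otherwise $q=mp$ with odd primes $m\le p$. Then $m\le\sqrt q$, and Proposition 6 gives $a'(K_{q-m})\le q$.

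In each case the coloured graph contains $K_n$. ∎
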